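# Algebraic deformations that share an invariant flag

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the polynomial flags of finite codimension that are preserved by two second-order differential operators, independent modulo constants. Apart from the monomial flags, they are Darboux–Crum transforms of two model flags and form an explicit list. Any other flag determines its exactly solvable operator, if it has one, up to scale and an additive constant. In particular, the flag of the $m$-th algebraic deformation of the hyperbolic Pöschl–Teller potential determines the operator precisely when $m\ge4$.

## 1. Introduction

The aim of this paper is to decide when two different exactly solvable second-order operators can have the same invariant flag of polynomials.

Gómez-Ullate, Kamran and Milson [1] showed that an algebraic backward Darboux transformation deforms the standard polynomial flag into
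$$U_g=\{f\in\mathbb C[z]:\ g\text{ divides }f'\},\qquad \deg g=m .$$
They gave explicit bases for $m=1,2$, where several operators preserve the deformed flag, and they remarked that one flag may serve many potentials.

Their construction grew into the theory of exceptional orthogonal polynomials. Every exceptional operator is now known to be Darboux connected to a classical one [2], and the exceptional Jacobi operators have been classified [3]. These results concern one operator at a time. The space of all operators that preserve a given flag has been computed for monomial spaces [4, 5], and for exceptional flags of codimension one [6] and two [7]. The last computation enumerates the flags case by case, a method that becomes unfeasible as the codimension grows [2].

We settle the question in every codimension. Theorem 5 lists all flags that carry more than one operator and gives the dimension of their spaces of operators. Nothing is assumed about the spectra, or about maximality of the flag. The list contains non-monomial flags of every positive codimension, but continuous moduli occur only up to codimension four. As an application, Proposition 9 extends the cases $m=1,2$ of [1] to every $g$.

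The proof applies the forward Darboux transformation to two operators at once, and shows that iteration always reaches one of two model flags. What remains is a problem about finite-dimensional invariant subspaces, which we solve in Hermite and Laguerre bases. Several tools are borrowed. The local analysis at a pole follows [7], and our normal form is a version of those in [2, 8]. The duality in Section 2.4 and the generating function in Section 3.3 are suggested by Wilson's adelic Grassmannian [9], whose relevance to exceptional polynomials was shown in [10]. We prove what we need, apart from standard identities for the classical polynomials [11].

## 2. Darboux transformations of flags

### 2.1. Flags and their operators.

Write $\mathcal P=\mathbb C[z]$, $\partial=d/dz$ and $\theta=z\partial$. Angle brackets denote the linear span. The degree of a rational function is its order of growth at infinity.

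A *flag* is a space $W\subset\mathbb C(z)$, filtered by degree, such that $\rho W$ is a subspace of finite codimension in $\mathcal P$ for some rational $\rho\neq0$. We call $\rho W$ *primitive* if its elements have no common zero. The codimension of a flag is that of its primitive representative. Two flags are *equivalent* if they differ by a rational factor and an affine change of $z$. A flag is *monomial* if it is equivalent to one spanned by monomials.

Let $\mathcal D(W)$ be the space of operators with rational coefficients
$$T=p\,\partial^2+q\,\partial+r,\qquad \deg p\le2,\quad \deg q\le 1,\quad \deg r\le0, \tag{1}$$
such that $TW\subset W$, and put $d(W)=\dim\mathcal D(W)$. The degree bounds hold whenever $T$ preserves an increasing sequence of finite-dimensional spaces with union $W$, since otherwise $T$ would raise every large degree. Thus $\mathcal D(W)$ contains all the exactly solvable operators attached to the flag in [1]. A *pencil* is a two-dimensional subspace of $\mathcal D(W)/\mathbb C$. It exists if and only if $d(W)\ge3$.

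Our two *model flags* are $\mathcal P$ and the $X_1$ flag of [6],
$$\mathcal E=\langle 1+z,z^2,z^3,\dots\rangle=\{f\in\mathcal P: f'(0)=f(0)\}.$$
The space $\mathcal D(\mathcal P)$ consists of the operators (1) with polynomial coefficients, so $d(\mathcal P)=6$. For every polynomial $p$ with $\deg p\le2$, the space $\mathcal D(\mathcal E)$ contains
$$K_p=p\,\partial^2-\big(2p(0)+p'(0)(1+z)\big)\partial-\frac{2p(0)}{z}(\partial-1). \tag{2}$$

For a finite-dimensional $V\subset W$, let $A_V$ be the monic operator with kernel $V$, so that $A_Vf=\operatorname{Wr}(V,f)/\operatorname{Wr}(V)$. The Darboux–Crum transform $A_VW$ is again a flag, because $A_V$ lowers every large degree by $\dim V$. Put
$$\mathcal D(W,V)=\{T\in\mathcal D(W):TV\subset V\},\qquad d(W,V)=\dim\mathcal D(W,V).$$
For $T\in\mathcal D(W,V)$ the operator $A_VT$ annihilates $V$, and so $A_VT=\hat TA_V$. The map $T\mapsto\hat T$ preserves $p$ and embeds $\mathcal D(W,V)$ in $\mathcal D(A_VW)$. Hence
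$$d(A_VW)\ge d(W,V). \tag{3}$$

**Proposition 1.** *Let $U$ be primitive and let $T\in\mathcal D(U)$.*

*(i) The coefficient $p$ is a polynomial, and $T$ has no pole at a zero of $p$.*

*(ii) If $p(\zeta)\ne0$, the orders of vanishing at $\zeta$ of the elements of $U$ form a set $\{0,2,\dots,2k\}\cup\{n>2k\}$, with $k=k_\zeta\geq 0$. For $\zeta=0$, the lowest homogeneous term of $T$ is $p(0)z^{-2}\theta(\theta-2k-1)$.*

*(iii) If $p\equiv0$ and $T$ is not constant, then $U$ is monomial.*

*Proof.* Take $\zeta=0$ and let $I$ be the set of orders. It contains $0$ and all large integers. Let $z^{-i}F(\theta)$ be the lowest homogeneous term of $T$. If $n\in I$ and $F(n)\ne0$, then $n-i\in I$. So, when $i\ge1$, the polynomial $F$ vanishes at the least element of $I$ in each residue class modulo $i$, and $i\le\deg F\le2$.

If $i=1$, then $F(0)=0$. Hence for $i\le1$ the operator $T$ is regular at $0$, and $p(0)=0$. If $i=2$, the roots of $F$ are $0$ and the least odd element $2k+1$ of $I$, and every other $n\in I$ has $n-2\in I$. This proves (i) and (ii).

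In case (iii), part (i) gives $T=(az+b)\partial+c$. If $a\neq0$, then $U$ is spanned by powers of $az+b$. If $a=0$, then $U=\mathcal P$. $\square$

Consequently, on a non-monomial flag an operator is determined by $p$ up to an additive constant, and $d\le4$. In particular, $\mathcal D(\mathcal E)$ consists of the operators $K_p+c$.

### 2.2. The normal form of a pencil.

In this section and the next, $U$ is a primitive flag with a pencil spanned by $T,\tilde T$, whose leading coefficients $p,\tilde p$ are linearly independent. A common zero of $p$ and $\tilde p$ is a *base point*. There is at most one, and we set $k_\zeta=0$ there. Every other point with $k_\zeta>0$ is a pole of $T$ or $\tilde T$, so there are finitely many. Define
$$N_\zeta=\tfrac12k_\zeta(k_\zeta+1),\qquad w=\sum_\zeta\frac{N_\zeta}{z-\zeta},\qquad W=\prod_\zeta(z-\zeta)^{-k_\zeta}\,U .$$

**Proposition 2.** *Up to an additive constant, every member of the pencil acts on $W$ as*
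$$T=\partial\,p\,\partial+\sigma\,\partial+2pw'+p'w, \tag{4}$$
*where $\sigma$ is a polynomial of degree at most one. Moreover, if $\Gamma=p\tilde\sigma-\tilde p\sigma$, then $\Gamma w$ is a polynomial.*

*Proof.* Write $T=\partial p\partial+\sigma\partial+r$ in the new gauge. In view of (1), it suffices to show that $\sigma$ and $r-2pw'-p'w$ have no poles. At a base point this is Proposition 1(i). At any other point, say $0$, we may assume by linearity that $p(0)=1$. By Proposition 1(ii), $\sigma$ is regular at $0$, and $T=z^{-2}F(\theta)+z^{-1}G(\theta)+\cdots$ with
$$F=(\theta+k)(\theta-k-1),\qquad G=p'(0)\theta^2+\sigma(0)\theta+\rho,\qquad \rho=\operatorname{Res}_0r .$$
The double pole of $r$ has the required coefficient $-2N$. It remains to show that $\rho=-Np'(0)$.

The orders of $W$ at $0$ are $-k,-k+2,\dots,k$ and all larger integers. For $n=-k,-k+2,\dots,k-2$, the integer $n+1$ is not an order. Hence every element of order $n$ begins with a multiple of $z^n(1+\gamma_nz)$, for a fixed $\gamma_n$. Invariance under $T$ gives
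$$F(n+1)\gamma_n-F(n)\gamma_{n-2}+G(n)=0,\qquad n=-k,-k+2,\dots,k .$$
The two undefined $\gamma$'s are multiplied by $F(-k)=F(k+1)=0$. Substituting $\gamma_n=\epsilon_n-\frac14p'(0)(n+1)-\frac12\sigma(0)$, we obtain
$$F(n+1)\epsilon_n-F(n)\epsilon_{n-2}=-\rho-Np'(0).$$
Suppose that the right side is not zero, and rescale the $\epsilon_n$ so that it equals $-1$. Since $F(n)<0$ for $-k<n\le k$, induction gives $\epsilon_n>0$ for $n\le k-2$. The equation for $n=k$ then has a non-negative left side, a contradiction. This proves (4).

Now let $0$ be a pole of $w$. The member $p(0)\tilde T-\tilde p(0)T$ has a leading coefficient that vanishes at $0$. By (4), its terms of lowest degree are $z^{-1}\big(c(\theta^2-N)+\Gamma(0)\theta\big)$ for some constant $c$. The integers $\pm k$ are orders of $W$, while $\pm k-1$ are not. So the bracket vanishes at $\theta=\pm k$, which gives $\Gamma(0)=0$. $\square$

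### 2.3. Iterated forward transformations.

Put $W_0=W$. Let $\phi_n$ be an element of least degree in $W_n$, and define
$$v_n=\phi_n'/\phi_n,\qquad W_{n+1}=(\partial-v_n)W_n .$$
Since $\phi_n$ is an eigenfunction of all of $\mathcal D(W_n)$, the whole pencil is carried along. The sequence $(\phi_n)$ determines $W$, which is the union of the kernels of the products $(\partial-v_n)\cdots(\partial-v_0)$.

The model flags are shape-invariant. Indeed, $\partial\mathcal P=\mathcal P$. The flag $\mathcal E_c=\{f(z+c)/(z+c):f\in\mathcal E\}$ has lowest element $(z+c+1)/(z+c)$, and its forward transform is $\mathcal E_{c+1}$. This holds because the polynomials
$$z^{-1}\operatorname{Wr}(1+z,z^n)=z^{n-2}\big(n+(n-1)z\big),\qquad n\ge2,$$
span the solutions of $f'(-1)=f(-1)$.

**Proposition 3.** *For all large $n$, the flag $W_n$ is equivalent to $\mathcal P$ or to $\mathcal E$.*

*Proof.* Under $\partial-v$, the partner of $p\partial^2+q\partial+r$ is
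$$p\partial^2+(q+p')\partial+r+q'+p'v+2pv'.$$
So the pencil on $W_n$ has the form (4), with $\sigma+np'$ in place of $\sigma$ and with $w_n=w+v_0+\dots+v_{n-1}$ in place of $w$. We have $w_n=\tau_n'/\tau_n$ for a rational function $\tau_n$, and $\phi_n\propto\tau_{n+1}/\tau_n$. The eigenvalue equation for $\phi_n$ reads
$$p\,(v_n'+v_n^2+2w_n')+\big(\sigma+(n+1)p'\big)v_n+p'w_n=\lambda_n. \tag{5}$$
Letting $z\to\infty$ gives $\lambda_n=\frac12p''\delta_n(\delta_n+1)+(\sigma'+np'')\delta_n$, where $\delta_n=\deg\phi_n$. Put
$$\Delta=p\tilde p'-\tilde pp'\not\equiv0,\qquad \Gamma_n=\Gamma+n\Delta,\qquad Y_n=\Gamma_nw_n .$$
Eliminating the first term of (5) between $T$ and $\tilde T$, we find
$$Y_{n+1}-Y_n=p\tilde\lambda_n-\tilde p\lambda_n. \tag{6}$$
By Proposition 2, every $Y_n$ is therefore a polynomial.

The flag $W$ contains all large degrees, so $\delta_n$ is eventually a constant $\delta$. By (6), $Y_n$ eventually agrees with a polynomial $Y(z,n)$ of degree at most two in $n$. If $\delta=0$, this polynomial does not depend on $n$.

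*The zeros and poles of $\tau_n$.* Let $\nu_n$ be the order of $\tau_n$ at a point $\zeta$. It vanishes unless $\Gamma_n(\zeta)=0$. If $\zeta$ is not a base point, the double pole of (5) gives
$$(\nu_{n+1}-\nu_n)^2=\nu_{n+1}+\nu_n. \tag{7}$$
There are three kinds of points.

(a) Suppose that $\Delta(\zeta)\ne0$. Then $\Gamma_n(\zeta)=0$ for at most one $n$. So $\nu_n\neq0$ implies $\nu_{n+1}=0$, and then $\nu_n=1$ by (7).

(b) Suppose that $\Delta(\zeta)=0$ and $\zeta$ is not a base point. We claim that $\nu_n=0$ for large $n$. This is clear if $\Gamma(\zeta)\ne0$. Otherwise, choose the basis of the pencil so that $\tilde p(\zeta)=0\neq p(\zeta)$. Then $\tilde p$ has a double zero at $\zeta$, and $\Delta'(\zeta)\neq0$. Hence
$$\nu_n=\frac{Y(\zeta,n)}{\Gamma'(\zeta)+n\Delta'(\zeta)}=An+B+o(1).$$
Equation (7) forces $A=B=0$, and the claim follows because $\nu_n$ is an integer.

(c) Suppose that $\zeta$ is a base point, which we move to $0$. Then $\Delta\propto z^2$ and $\Gamma(0)=Y_0(0)=0$. By (6), $0=Y_n(0)=\nu_n\Gamma'(0)$ for all $n$. So either every $\nu_n$ vanishes, or $z^2$ divides $\Gamma$.

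From now on $\nu_n$ denotes the order at the base point, with $\nu_n=0$ if there is none. Write $u=\Gamma/\Delta=a/b$ in lowest terms and put $H_n=a+nb$, so that $\Gamma_n=(\Delta/b)H_n$.

If $u$ is not constant, then $a(z)+nb(z)$ is irreducible in $\mathbb C[z,n]$. For large $n$, its zeros are simple and are not zeros of $\Delta$. If it divides $Y$, none of these zeros is a pole of $w_n$. If it does not, it has finitely many common zeros with $Y$, and for large $n$ all the zeros of $H_n$ are poles of $w_n$. By (a)–(c), there is a fixed $j\in\{0,1\}$ such that, for all large $n$,
$$\tau_n\propto z^{\nu_n}H_n^{\,j},\qquad \phi_n\propto z^\delta\left(\frac{u+n+1}{u+n}\right)^{j}. \tag{8}$$
Here we take $j=0$ if $u$ is constant, and $\nu_{n+1}-\nu_n=\delta$ by comparison of degrees.

If $j=0$, then (8) is the sequence of lowest elements of $z^\delta\mathcal P$, and so $W_n=z^\delta\mathcal P$.

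If $j=1$, we claim that $u$ is a polynomial of degree one. When some $\nu_n\ne0$, this follows from (c), since $\deg\Gamma\le3$. Otherwise $\delta=0$, and $Y_n=(\Delta/b)(a'+nb')$ is independent of $n$. Hence $b$ is constant and $u$ is a polynomial. If $\deg u\ge2$, then $\deg\Delta\le1$, which means that the pencil has a member with $p=1$. For that member $\lambda_n=0$, and (5) becomes
$$2(u+n)u''+u''-2u'^2-\sigma u'=0 .$$
As this holds for all large $n$, we get $u''=0$, a contradiction. The claim follows. In the affine coordinate $u$, (8) is the sequence of lowest elements of $z^\delta\mathcal E_n$, and so $W_n$ is equivalent to $\mathcal E$. $\square$

### 2.4. Duality.

Define
$$W^\perp=\{g\in\mathbb C(z):\operatorname{Res}_\zeta fg=0\text{ for all }f\in W,\ \zeta\in\mathbb C\}.$$
The formal adjoint $T^*$ of any $T\in\mathcal D(W)$ preserves $W^\perp$. It satisfies (1) and has the same leading coefficient as $T$.

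Let $\deg W$ be the set of degrees that occur in $W$. By the residue theorem,
$$\deg W^\perp\subset\{-1-n:\ n\in\mathbb Z\setminus\deg W\}.$$
Call $W$ *reflexive* if equality holds. In that case $W^{\perp\perp}=W$, since $W^{\perp\perp}$ contains $W$ and has no further degrees. Reflexivity is invariant under equivalence. Both model flags are reflexive and equivalent to their duals, because
$$\mathcal P^\perp=\mathcal P,\qquad (z^{-1}\mathcal E)^\perp=z^{-1}\langle1-z,z^2,z^3,\dots\rangle .$$

**Proposition 4.** *Let $U$ be a non-monomial flag with $d(U)\ge3$. Then $U$ is equivalent to $A_VM$, where $M$ is a model flag, $V\subset M$ is a finite-dimensional space that does not contain the lowest element of $M$, and $d(M,V)=d(U)$.*

*Proof.* Consider one forward step $W_1=AW$, where $A=\partial-\phi'/\phi$ and $\deg\phi=n_0$. Since $Af/\phi=(f/\phi)'$, the kernel $\langle1/\phi\rangle$ of $A^*$ lies in $W_1^\perp$. Also $A^*W_1^\perp\subset W^\perp$.

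Suppose that $W_1$ is reflexive. As $\deg W_1=\{n-1:n\in\deg W,\ n\ne n_0\}$, we have
$$\deg W_1^\perp=\{-n_0\}\cup\{-n:n\notin\deg W\}.$$
The operator $A^*$ lowers every degree other than $-n_0$ by exactly one. Hence $W$ is reflexive and $W^\perp=A^*W_1^\perp$.

By Proposition 3 and induction on the number of steps, $U$ is reflexive, and $U^\perp$ is a Darboux–Crum transform of a flag equivalent to a model. So $U^\perp$ is a flag, and it carries the adjoint pencil. We may therefore repeat the argument with $U^\perp$. Let $B$ be a product of forward steps such that $BU^\perp$ is equivalent to a model, and put $M=(BU^\perp)^\perp$. Then $V=\ker B^*$ lies in $M$, and
$$U=U^{\perp\perp}=B^*M=A_VM .$$
For $T\in\mathcal D(U)$ we have $BT^*=RB$ with $R\in\mathcal D(BU^\perp)$. Thus $TB^*=B^*R^*$, and $R^*\in\mathcal D(M,V)$. With (3), this gives $d(M,V)=d(U)$.

If $V$ contains the lowest element of $M$, replace $M$ and $V$ by their forward transforms. The new $M$ is still equivalent to a model, the flag $A_VM$ is unchanged, and $d(M,V)$ does not decrease. By (3) it remains equal to $d(U)$. This process ends because $\dim V$ drops at each step. $\square$

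## 3. Flags with more than one operator

### 3.1. The classification.

Give an element of a model flag the *index* $\deg f$ in $\mathcal P$, and $\deg f-1$ in $\mathcal E$. Let $S$ be the set of indices that occur in a finite-dimensional subspace $V$. A *hook of length $\ell$ at $n$* is a pair $(n,n-\ell)$ with $n\in S$, $n-\ell\notin S$ and $0\le n-\ell<n$. These are the hooks of the Young diagram of $S$. Let $|V|$ be their number. For $V\subset\mathcal P$, it equals $\deg\operatorname{Wr}(V)$.

In Table 1, the parameters $h,n,a$ are integers and $c$ is complex. In rows 2–9, the space $V$ is spanned by monomials and one binomial $z^i+z^j$. It is then preserved by $\theta(\theta-i-j)$, and the table gives a second operator. A string of monomials may be empty. The rows overlap for small parameter values.

**Table 1.** The non-monomial cases.

| Row | $M$ | $V$ | Operators |
|---|---|---|---|
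| 1 | $\mathcal P$ | any $V$ with $\lvert V\rvert\le3$ | |
| 2 | $\mathcal P$ | $\langle z^h,\dots,z^{n-1},1+z^n\rangle$, $1\le h\le n$ | $z\partial^2+(1-h)\partial$ |
| 3 | $\mathcal P$ | $\langle z^h,\dots,z^{n-1},z^n+z^{n+1}\rangle$, $1\le h\le n$ | $z\partial^2+(1-h)\partial+(n+1)(n+1-h)\theta$ |
| 4 | $\mathcal P$ | $\langle 1+z,z^h,\dots,z^n\rangle$, $2\le h\le n$ | $z\partial^2+(1-h)(1+z)\partial$ |
| 5 | $\mathcal P$ | $\langle z,z^3,\dots,z^{n-2},1+z^n\rangle$, $n$ odd | $\partial^2$ |
| 6 | $\mathcal P$ | $\langle z,z^3,\dots,z^{n-2},z^n+z^{n+2}\rangle$, $n$ odd | $\partial^2+\frac12(n+1)(n+2)\theta$ |
| 7 | $\mathcal P$ | $\langle 1+z^2,z,z^3,\dots,z^n\rangle$, $n$ odd | $\partial^2+\theta$ |
| 8 | $\mathcal P$ | $\langle z,z^3+z^4\rangle$ | $(1-2z)\partial^2-24\theta$ |
| 9 | $\mathcal P$ | $\langle 1+z,z^2,z^4\rangle$ | $(z-2)\partial^2-3(1+z)\partial$ |
| 10 | $\mathcal P$ | $\langle 1+z^2,z^3-3z+c\rangle$ | $z\partial^2-\partial$, $(z^2-1)\partial^2-2\theta$ |
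| 11 | $\mathcal E$ | any $V$ with $\lvert V\rvert\le1$ | |
| 12 | $\mathcal E$ | $(z+a)^a\langle1,z^2,\dots,z^n\rangle$, $a\ge2$, $n\ge1$ | $K_{z+a}$, $K_{z^2-a^2}$ |
| 13 | $\mathcal E$ | $\langle z^2,\dots,z^n\rangle$, $n\geq2$ | $K_z$, $K_{z^2}$ |
| 14 | $\mathcal E$ | $\langle z^3\rangle$ | $K_{4z+3}$, $K_{z^2}$ |
| 15 | $\mathcal E$ | $(z+3)\langle2z+3,z^2\rangle$ | $K_{4z+9}$, $K_{(z+3)^2}$ |

**Theorem 5.** *Let $U$ be a flag of any finite codimension.*

*(i) We have $d(U)\ge3$ if and only if $U$ is monomial or is equivalent to $\{\operatorname{Wr}(V,f):f\in M\}$ for a pair $(M,V)$ in Table 1.*

*(ii) Up to equivalence, the flags with $d(U)\ge4$ are the following.*

- *$d=6$: the flag $\mathcal P$.*
- *$d=5$: the flag $\langle1,z^2,z^3,\dots\rangle$.*
- *$d=4$, monomial: the flags $\langle1,\dots,z^{h-1}\rangle+z^n\mathcal P$ with $1\le h<n$ and $n\ge3$, and the flags $\langle1,z^2,z^4,\dots,z^{2k}\rangle+z^{2k}\mathcal P$ with $k\ge2$.*
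- *$d=4$, non-monomial: the flags $\mathcal E$, $\{f\in\mathcal P:f'(\pm1)=0\}$ and $\{f\in\mathcal P:f'(\pm1)=\pm f(\pm1)\}$.*

Thus $d(U)=3$ for all other flags in (i), and $d(U)\le2$ for every flag not in (i). Only rows 1, 10 and 11 have continuous moduli, and a count of degrees shows that their flags have codimension at most four. The last two flags in (ii) are $\mathcal E^{(11)}_{03}$ and $\mathcal E^{(11)}_{12}$ of [7].

The next two sections classify the subspaces $V$, and Section 3.4 completes the proof. We shall use some elementary facts about hooks. Assume that $0\notin S$, and call a maximal string of consecutive integers in $S$ a *run*.

- (H1) The hooks of length one are at the first elements of the runs.
- (H2) The hooks of length two are at the second elements of the runs, and at those first elements that are preceded by two non-negative integers outside $S$. We call a run *minimal* if it has no such hook.
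- (H3) If $S=\{h,\dots,h+s-1\}$, then $|V|=hs$, and every length up to $h+s-1$ occurs.

### 3.2. Deformations of the standard flag.

**Proposition 6.** *Let $V\subset\mathcal P$ with $0\notin S$. Suppose that $\mathcal D(\mathcal P,V)$ contains a pencil with independent leading coefficients.*

*(i) If $|V|\ge4$, then after an affine change of variable $V$ is spanned by monomials or appears in rows 2–10.*

*(ii) If the leading coefficients span $\langle1,z\rangle$, then $|V|\le2$.*

*Proof.* Let $T$ be a member of the pencil whose leading coefficient has least degree, and let $\tilde T$ be a second member. After an affine change and a rescaling, $T$ is one of
$$\partial^2-z\partial,\qquad z\partial^2+(\alpha+1-z)\partial,\qquad \partial^2+e\partial,\qquad z\partial^2+(1-h)\partial .$$
The first two operators have simple spectrum on $\mathcal P$, so $V$ is spanned by their eigenpolynomials. In those cases, $\tilde T$ preserves $V$ if and only if its matrix element vanishes at every hook.

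*The Hermite case.* The eigenpolynomials $h_n=He_n/n!$ satisfy $\partial h_n=h_{n-1}$ and $zh_n=(n+1)h_{n+1}+h_{n-1}$. We may take $\tilde T=(p_2z^2+p_1z)\partial^2+(cz+e)\partial$. Its matrix elements at hooks of length $1,2,3,4$ at $n$ are
$$p_1(n-1)+e,\qquad p_2(2n-3)+c,\qquad p_1,\qquad p_2 .$$
If $p_1\ne0$, there is at most one run and no hook of length three. Then $|V|\le2$ by (H3), which proves (ii) in this case.

If $p_1=0$, then $p_2\ne0$. There is at most one hook of length two and none of length four. Hence the even and the odd parts of $S$ are initial segments of their parity classes, except that one of them may have its last element moved up by two. Since $0\notin S$, the possibilities with $|V|\ge4$ are
$$\{1,3,\dots,n\},\qquad\{1,3,\dots,n-2,n+2\},\qquad\{2\}\cup\{1,3,\dots,n\}.$$
As $He_n=z^n-\binom n2z^{n-2}+\cdots$ has the parity of $n$, these give a monomial space and, after scaling, rows 6 and 7.

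*The Laguerre case.* Here $|V|\ge4$, and we may take $\tilde T=(z^2+b)\partial^2+(cz+e)\partial$. For every $\alpha$, the polynomials $L_n=L^{(\alpha)}_n$ satisfy
$$\partial L_n=-\sum_{i<n}L_i,\qquad \theta L_n=nL_n-(n+\alpha)L_{n-1}.$$
The condition at a hook of length $\ell$ at $n$ is therefore
$$\begin{aligned}(n+\alpha)(2n-2+c)&=-e &&(\ell=1),\\ (n+\alpha)(n+\alpha-1)&=e-b&&(\ell=2),\\ (\ell-1)b&=e&&(\ell\ge3).\end{aligned}\tag{9}$$

Suppose first that $(b,e)\ne(0,0)$. Then all hooks of length at least three have the same length. Put $n=\max S\ge3$. The hook $(n,0)$ is the unique longest one, so $e=(n-1)b$, $b\ne0$, and all other hooks have length at most two. This means that $\{1,\dots,n-3\}\subset S\subset\{1,2,n\}$. Four sets with $|V|\geq4$ remain.

- For $S=\{2,3\}$ we get $(\alpha+2)(\alpha+1)=(\alpha+3)(\alpha+2)=b$. This forces $b=0$, which is excluded.
- For $S=\{1,2,5\}$ we get $(\alpha+2)(\alpha+1)=(\alpha+5)(\alpha+4)=3b$, so $\alpha=-3$ and $b=2/3$. But $(\alpha+1)c=(\alpha+5)(c+8)=-4b$ then gives $b=-2$, a contradiction.
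- For $S=\{1,4\}$ we get $(\alpha+4)(\alpha+3)=2b$ and $(\alpha+1)c=(\alpha+4)(c+6)=-3b$, so $\alpha=5$. With $x=z-6$ we have $V=\langle x,x^4-12x^3\rangle$, which is row 8 after scaling.
- For $S=\{1,2,4\}$ we get $(\alpha+2)(\alpha+1)=2b$ and $(\alpha+1)c=(\alpha+4)(c+6)=-3b$, so $\alpha=-10$. With $x=z+6$ we have $V=\langle x+3,x^2,x^4\rangle$, which is row 9 after scaling.

Now suppose that $b=e=0$, and put $h=-\alpha$. By (9), there are at most two runs, and if there are two, one of them starts at $h$. Hooks of length two occur only at $h$ and $h+1$, so a non-minimal run starts at $h-1$, $h$ or $h+1$.

If there are two runs, the one that does not start at $h$ is therefore minimal. A single run is not minimal, since $|V|\geq4$. By (H2), it starts at $h$, or it equals $\{h+1\}$, or it starts at $h-1=1$. In all cases $S$ is one of
$$\{h,\dots,n\},\qquad\{h,\dots,n-1,n+1\}\ \ (1\le h\le n),\qquad\{1,h,\dots,n\}\ \ (2\le h\le n).$$
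For $n\ge h$, the polynomial $L^{(-h)}_n$ is divisible by $z^h$ and is proportional to $z^n-n(n-h)z^{n-1}+\cdots$. Also $L_1^{(-h)}=1-h-z$. We obtain a monomial space and, after scaling, rows 3 and 4.

*The nilpotent cases.* If $T=\partial^2+e\partial$ with $e\ne0$, then $T$ lowers every positive degree by one, and $V=0$ because $0\notin S$. There remains
$$T=z^{-\varepsilon}\theta(\theta-h),\qquad\text{with }\varepsilon=1,\ \text{ or with }\varepsilon=2\text{ and }h=1 .$$
This operator lowers every degree other than $0$ and $h$ by exactly $\varepsilon$. So, for $V\neq0$, we have $S=\{h,h+\varepsilon,\dots,n\}$.

The spaces $V_0=\langle z^l:l\in S\rangle$ and $C=\langle z^l:0\le l<n,\ l\notin S\rangle$ are $T$-invariant. The space $V$ is the graph of a map $\psi=\sum_{i\ge1}\psi_i:V_0\to C$, where $\psi_i$ is homogeneous and lowers the degree by $i$. Each $\psi_i$ commutes with $T$, so it is determined by $\psi_i(z^n)$. It follows that
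$$\psi_i\ne0\ \Longrightarrow\ \psi_i(z^l)\ne0\ \text{ for all }l\in S\text{ with }l\ge i. \tag{10}$$

Let $\varepsilon=2$. Then $\psi_i=0$ for even $i$, and $\psi_1=\gamma\partial$ for some constant $\gamma$. After a translation, we may assume that $\tilde T=F(\theta)+\kappa z\partial^2+e\partial$, where either $\deg F=2$ and $\kappa=0$, or $\deg F\le1$ and $\kappa=1$. For $l\in S$, apply $\tilde T-F(l)$ to $z^l+\psi(z^l)$. The coefficient of $z^{l-1}$ in the result must vanish, so
$$\gamma\big(F(l-1)-F(l)\big)+\kappa(l-1)+e=0,\qquad l\in S .$$
If $\kappa=1$, then $S$ has only one element and $|V|=1$. This completes the proof of (ii). If $\kappa=0$ and $|V|\ge4$, then $\gamma=e=0$ and $\tilde T=F(\theta)$.

Let $\varepsilon=1$ and $|V|=hs\ge4$, where $s=n-h+1$. We may take $\tilde T=F(\theta)+e\partial+b\partial^2$ with $\deg F=2$. If $\psi_i\ne0$, then $i\ge s$ because $z^{n-i}\in C$. Also $i\ge h$, by (10) and because $T\psi_i(z^h)=0$. So if $\psi_1$ or $\psi_2$ is not zero, then $h=s=2$ and
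$$V=\langle z^2+a,\ z^3-3az+c\rangle,\qquad a\ne0 .$$
This is row 10 after scaling. Otherwise $\psi$ lowers degrees by at least three. The hooks of lengths one and two then force $e=b=0$, and again $\tilde T=F(\theta)$.

In both remaining situations $F(\theta)$ commutes with every $\psi_i$. If $\psi_i\ne0$, then (10) gives $F(l)=F(l-i)$ for all $l\in S$ with $l\ge i$. This equation has exactly one root $l$, so $n$ is the only such element of $S$. Together with the restrictions on $i$ found above, this gives $i=n$. Hence $V$ is spanned by monomials or, after scaling, appears in row 2 or row 5. $\square$

The Wronskian in row 8 has a triple zero. Examples of Laguerre Wronskians with multiple zeros were pointed out in [12].

### 3.3. Deformations of the $X_1$ flag.

For $a\in\mathbb C$, consider the $X_1$-Laguerre polynomials [13]
$$Q_n=(z+1)L_n^{(-a)}(z+a)-L_{n-1}^{(-a)}(z+a),\qquad n\ge0,$$
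where $L_{-1}=0$. Their generating function is
$$\Psi=\sum_{n\ge0}Q_nt^n=(z+1-t)(1-t)^{a-1}e^{-(z+a)t/(1-t)} .$$
It satisfies $\Psi_z=\Psi$ at $z=0$. Hence the $Q_n$ form a basis of $\mathcal E$, and $Q_n$ has index $n$.

To compute the action of (2) in this basis, put $\Phi=e^{\xi z}\big(z+(1-\xi)^{-1}\big)$ and $\Theta=\xi\partial_\xi$. Differentiation gives
$$K_1\Phi=\xi(\xi-2)\Phi,\qquad K_z\Phi=(\xi-1)(\Theta+1)\Phi,\qquad K_{z^2}\Phi=\Big(\Theta(\Theta+1)-\frac{2\xi}{(1-\xi)^2}\Big)\Phi .$$
With $\xi=-t/(1-t)$ we have $\Phi=(1-t)^{1-a}e^{at/(1-t)}\Psi$. On $\Psi$, the operator $\Theta$ therefore acts as
$$(1-t)\,t\partial_t+(a-1)t+\frac{at}{1-t}.$$
Substituting and comparing powers of $t$, we obtain
$$\begin{aligned}K_{z+a}Q_n&=-(n+1)Q_n,\qquad\qquad K_1Q_n=\sum_{\ell=1}^n(\ell+1)Q_{n-\ell},\\ K_{z^2-a^2}Q_n&=n(n+1)Q_n-2(n-a-1)(n-a+1)Q_{n-1}+(n-a-2)(n-a+1)Q_{n-2}.\end{aligned}\tag{11}$$

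**Proposition 7.** *Let $V\subset\mathcal E$ with $0\notin S$ and $d(\mathcal E,V)\ge3$. Then $V$ appears in rows 11–15. If $K_1$ preserves $V$, then $V=0$.*

*Proof.* The operator $K_1$ lowers every positive index by one, which proves the last claim. A pencil that does not contain $K_1$ is spanned by $K_{z+a}$ and $K_{z^2-a^2}+\beta K_1$ for some $a,\beta$. By (11), it preserves $V$ if and only if $V=\langle Q_n:n\in S\rangle$ and, at every hook,
$$\begin{aligned}(n-a-1)(n-a+1)&=\beta&&(\ell=1),\\ (n-a-2)(n-a+1)&=-3\beta&&(\ell=2),\\ \beta&=0&&(\ell\ge3).\end{aligned}\tag{12}$$
We may assume that $|V|\ge2$.

If $\beta\ne0$, then $\max S\le2$. For $S=\{2\}$, (12) gives $a=3/4$, and for $S=\{1,2\}$ it gives $a=9/4$. Since
$$Q_1=-z^2-2a(1+z),\qquad 2Q_2=z^3+(4a-3)\big(z^2+a(1+z)\big),$$
these are rows 14 and 15.

If $\beta=0$, then (12) says that runs start only at $a\pm1$, and that hooks of length two occur only at $a-1$ and $a+2$. By (H2), a run that starts at $a-1$ has one element. A run that starts at $a+1$ is preceded by exactly one non-negative integer outside $S$. The solutions are therefore
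$$S=\{a-1\}\cup\{a+1,\dots,a+n-1\}\ \ (a\ge2,\ n\geq1),\qquad S=\{1,\dots,n-1\}\ \ (a=0).$$

In the first case, $(z+a)^a$ divides $Q_l$ for $l>a$. It is also an eigenfunction of $K_{z+a}$ in $\mathcal E$ with eigenvalue $-a$, and hence a multiple of $Q_{a-1}$. A product $(z+a)^af$ lies in $\mathcal E$ exactly when $f'(0)=0$. Comparing dimensions, we obtain row 12.

In the second case, $Q_l(0)=0$ for $l\ge1$, so $z^2$ divides $Q_l$. This is row 13. $\square$

### 3.4. Proof of the classification.

*Proof of Theorem 5.* (i) A flag spanned by monomials is preserved by $1$, $\theta$ and $\theta^2$. For rows 1 and 11, choose a basis of $M$ that has one element of each index and contains a basis of $V$. The operators of $\mathcal D(M)$ are triangular in this basis, so invariance of $V$ imposes one linear condition per hook. Hence
$$d(M,V)\ge d(M)-|V|, \tag{13}$$
and the right side is at least three. In rows 12 and 13, invariance follows from (12). In the other rows it is seen by applying the listed operators to the listed basis. By (3), all these flags have $d\ge3$.

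Conversely, let $U$ be non-monomial with $d(U)\ge3$, and take $(M,V)$ from Proposition 4. By Proposition 1(iii), the pencils in $\mathcal D(M,V)$ have independent leading coefficients. Propositions 6 and 7 now apply. A space $V\subset\mathcal P$ spanned by monomials cannot occur, because $A_V\mathcal P$ would be monomial. So the pair is in Table 1.

(ii) Let $U=\langle z^n:n\in I\rangle$ be primitive. Then $\mathcal D(U)$ is spanned by homogeneous operators $z^{-i}F(\theta)$, where $0\le i\le2$ by Proposition 1. The condition on $F$ is that it vanish at each $n\in I$ with $n-i\notin I$. The contributions to $d(U)$ are as follows.

- The value $i=0$ contributes three.
- The value $i=1$ contributes two if $I$ has one run, one if it has two runs, and nothing otherwise.
- The value $i=2$ contributes one if $I$ has the form in Proposition 1(ii), and nothing otherwise.

This gives the monomial flags in the statement.

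If $U$ is not monomial, then $d(U)\le4$, and equality means that every $p$ occurs in $\mathcal D(M,V)$. For $M=\mathcal E$, Proposition 7 gives $V=0$. For $M=\mathcal P$, Proposition 6(ii) gives $|V|\le2$. Up to an affine change, the only such spaces with $0\notin S$ that are not spanned by monomials are $\langle z,z^2+1\rangle$ and $\langle z^2-1\rangle$. Up to sign, their Wronskian operators are
$$f\mapsto(z^2-1)f''-2zf'+2f,\qquad f\mapsto(z^2-1)f'-2zf .$$
The images have codimension two and satisfy the conditions that define the last two flags in the statement, so they equal these flags. Both flags have a gap in their orders at two points, and are therefore not monomial. By (3) and (13), both have $d=4$. $\square$

The theorem gives a test for uniqueness that only involves the poles of one operator.

**Corollary 8.** *Let $U$ be primitive. Suppose that $T\in\mathcal D(U)$ has at least five poles, and that they do not all lie among the vertices and the centre of a regular polygon. Then $\mathcal D(U)=\langle1,T\rangle$.*

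*Proof.* By Cramer's rule, $T$ is regular at any point where $U$ has elements of orders $0$, $1$ and $2$. So poles occur only where the orders of $U$ have a gap. A monomial flag has at most one such point. For $A_VM$, such points lie among the zeros of $\operatorname{Wr}(V)$, together with $0$ if $M=\mathcal E$. In rows 2–9 the Wronskian is a binomial, and in the other rows there are at most four such points. Hence $U$ is not in Theorem 5(i). $\square$

### 3.5. The deformed flags of the hyperbolic Pöschl–Teller potential.

We return to the flags $U_g$ of [1]. Write $g\sim g_0$ if the two polynomials agree up to a constant factor and an affine change of variable.

**Proposition 9.** *Let $\deg g=m\ge1$. Then $d(U_g)=5$ if $m=1$, and $d(U_g)=4$ if $m=2$. For $m\ge3$,*
$$d(U_g)=\begin{cases}4&\text{if }g\sim z^m,\\ 3&\text{if }g\not\sim z^m,\text{ and }m=3\text{ or }g\sim z^m+1\text{ or }g\sim z^{m-1}(z+1).\end{cases}$$
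*In all remaining cases, $d(U_g)=2$ if $g$ is an eigenfunction of a non-constant operator in $\mathcal D(\mathcal P)$, and $d(U_g)=1$ otherwise.*

*Proof.* We first show that $d(U_g)=d(\mathcal P,\langle g\rangle)$. The lowest element of $U_g$ is $1$, and $\partial U_g=g\mathcal P$. So each $T\in\mathcal D(U_g)$ satisfies $\partial T=R\partial$ for some $R\in\mathcal D(g\mathcal P)$. Taking adjoints shows that $R^*1$ is constant. Hence $gR^*g^{-1}=(g^{-1}Rg)^*$ lies in $\mathcal D(\mathcal P,\langle g\rangle)$.

Conversely, every element of $\mathcal D(\mathcal P,\langle g\rangle)$ has the form $gR^*g^{-1}$, with $R\in\mathcal D(g\mathcal P)$ and $R^*1=\lambda$. Then $R-\lambda=\partial B$ for an operator $B$ of order at most one. The operator $T=B\partial+\lambda$ satisfies $\partial T=R\partial$, and so it preserves $U_g$. The two constructions are inverse to each other.

If $g\sim z^m$, then $U_g$ is equivalent to $\langle1\rangle+z^{m+1}\mathcal P$, and Theorem 5(ii) applies. Otherwise $\mathcal D(\mathcal P,\langle g\rangle)$ contains no operator of order one, so its dimension is at most four. It is at most three when $m\ge3$, by Proposition 6(ii), and at least $6-m$ by (13). For $m\ge4$, Proposition 6(i) leaves only the one-dimensional spaces in rows 2 and 3, and these do carry pencils. $\square$

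By [1], the even sector of the $m$-th algebraic deformation of the hyperbolic Pöschl–Teller potential has the flag $U_g$ with
$$g=P_m^{(-1/2,\alpha)}(2z-1),\qquad\alpha>\tfrac12 .$$
This Jacobi polynomial has $m$ simple real zeros. For $m\ge3$, the polynomials $z^m$ and $z^{m-1}(z+1)$ have a multiple zero, and the zeros of $z^m+1$ are not collinear. Hence, for every $\alpha>\frac12$,
$$d(U_g)=5,\ 4,\ 3\quad\text{for }m=1,2,3,\qquad\qquad d(U_g)=2\quad\text{for all }m\ge4 .$$
The third deformation thus still shares its flag with other operators. From the fourth on, the flag determines the Hamiltonian up to scale and an additive constant.

## 4. Discussion

We have determined all polynomial flags of finite codimension that are shared by essentially different second-order operators. The abundance of operators found in low codimension in [1, 6, 7] is accounted for by the elementary count (13). In high codimension it survives only on monomial flags and on the discrete families of Table 1. The source of this rigidity is equation (6): a pencil keeps $\Gamma_nw_n$ polynomial along the whole Darboux chain, and $\Gamma_n$ has degree at most three.

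The surviving families connect potentials of different types. In rows 6 and 7, for instance, the pencil has leading coefficients $1$ and $z^2$. A single flag then solves a rational extension of the harmonic oscillator together with a one-parameter family of extensions of Pöschl–Teller type.

We have worked over $\mathbb C$, and have not determined which members of each pencil give real, non-singular potentials. We have also not treated quasi-exactly solvable operators, which may preserve only one member of a flag and need not satisfy (1).
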